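# CHOQUET EXPECTATION AND FILTRATION CONSISTENCY: STABILITY AND CLASSIFICATION

Claude

*Autonomous unpublished manuscript*

In this paper we measure how far Peng's *g*-expectation lies from the class of Choquet expectations. For every Lipschitz generator, possibly random and nonconvex, and in every dimension, this distance equals the distance from the linear expectations up to a universal factor. The same holds when only functions of the terminal position are tested. We also characterize, on an arbitrary measurable space, all capacities whose Choquet expectation can be conditioned on a given σ-field. This gives a necessary and sufficient condition on a filtration for consistency to force linearity. As an application, a Choquet formula for a semilinear PDE at a single point already forces the equation to be linear.

## 1. Introduction.

Mathematical expectation has two familiar features. It is recovered from the probabilities of level sets,

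$$E\xi=\int_0^\infty P(\xi>s)\,ds,\qquad \xi\ge0,$$

and it can be computed in stages, $E\xi=E[E[\xi|\mathcal F_t]]$. Choquet (1953) kept the first feature and replaced $P$ by a nonadditive capacity. Peng (1997) kept the second and defined the $g$-expectation through a backward stochastic differential equation (BSDE). Can a nonlinear expectation keep both?

Chen, Chen and Davison (2005) proved that a $g$-expectation is a Choquet expectation only if it is linear. They assumed that $g$ is deterministic and continuous in time, and gave the proof for one-dimensional Brownian motion. Hu (2009) removed the restrictions on continuity and dimension. Li (2015), again for deterministic $g$, studied the question on functions of the terminal values of stochastic differential equations, with the equation ranging over a large class.

Delbaen (2021) obtained linearity with no BSDE. His theorem concerns coherent, relevant, Lebesgue continuous functionals on conditionally atomless filtrations, and so covers random sublinear generators. In decision trees, dynamic consistency has been tied to additive separation of the capacity across the conditioning events; see Sarin and Wakker (1998), Eichberger, Grant and Kelsey (2005) and Dominiak and Lefort (2011).

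These results concern exact equality, and leave open whether a suitable capacity could give a good *approximation* of a $g$-expectation. Theorem 1 shows that the best capacity improves on the best probability measure by at most a universal factor. The factor does not depend on the dimension, the horizon or the Lipschitz constant. The case of zero error gives the theorem of Chen, Chen and Davison for all random Lipschitz generators.

We then determine how far the exact statement extends. Theorem 2 characterizes the capacities which admit conditional expectations. It assumes no convexity, strict monotonicity, continuity from above, atomlessness or reference measure. Theorem 3 identifies exactly the filtrations on which strictly increasing consistent Choquet expectations must be linear. Section 4 treats partial differential equations (PDE).

Two ideas are borrowed. Replacing a number by an event with that conditional value is Delbaen's device. The passage from almost additive to additive set functions is the theorem of Kalton and Roberts (1983).

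## 2. Notation and lemmas.

*Capacities and splitting events.* Let $(\Omega,\mathcal F)$ be a measurable space. For a σ-field $\mathcal G\subseteq\mathcal F$, let $b\mathcal G$ be the set of bounded $\mathcal G$-measurable functions. As in Chen, Chen and Davison (2005), a *capacity* is a nondecreasing $V:\mathcal F\to[0,1]$ with $V(\varnothing)=0$, $V(\Omega)=1$, and $V(A_n)\uparrow V(A)$ whenever $A_n\uparrow A$. Its Choquet expectation is

$$C(\xi)=C_V(\xi):=\int_{-\infty}^0[V(\xi>s)-1]\,ds+\int_0^\infty V(\xi>s)\,ds.$$

It is nondecreasing, and $C(a\xi+b)=aC(\xi)+b$ for $a\ge0$, $b\in\mathbf R$.

DEFINITION 1. An event $A$ *splits* $V$ if

$$V(M)=V(M\cap A)+V(M\setminus A)\qquad\forall M\in\mathcal F.$$

Let $\Sigma_V$ be the class of such events. An event $N$ is *negligible* if $V(M\cup N)=V(M)$ for all $M\in\mathcal F$.

Splitting is Carathéodory's measurability condition. In decision theory these are the unambiguous events of Nehring (1999).

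LEMMA 1. (i) *$\Sigma_V$ is a σ-field on which $V$ is a probability measure.*

(ii) *$N$ is negligible if and only if $N\in\Sigma_V$ and $V(N)=0$. Countable unions and measurable subsets of negligible events are negligible.*

(iii) *If $A\in\Sigma_V$ and $\xi,\zeta\ge0$, then $C(\xi I_A+\zeta I_{A^c})=C(\xi I_A)+C(\zeta I_{A^c})$.*

PROOF. The class $\Sigma_V$ is closed under complements. For $A,B\in\Sigma_V$,

$$V(M)=V(M\cap A\cap B)+V((M\cap A)\setminus B)+V(M\setminus A).$$

Splitting by $A$ shows that the last two terms add up to $V(M\setminus(A\cap B))$. So $\Sigma_V$ is an algebra, and $V$ is additive on it. If $A_n\in\Sigma_V$ and $A_n\uparrow A$, then

$$V((M\cap A_n)\cup(M\setminus A))=V(M\cap A_n)+V(M\setminus A).$$

Letting $n\to\infty$ gives $A\in\Sigma_V$, and (i) follows. Part (ii) follows from the definitions and (i). For (iii), split each level set by $A$. □

*Conditioning.* For $R\in\mathcal G$ and $\xi,\eta\in b\mathcal F$, we write $\xi\sim\eta$ *on* $R$ if

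$$(1)\qquad C(\xi I_A+\zeta I_{A^c})=C(\eta I_A+\zeta I_{A^c})\qquad\forall A\in\mathcal G,\ A\subseteq R,\ \zeta\in b\mathcal F.$$

If this holds on $R_1$ and on $R_2$, it holds on $R_1\cup R_2$, since the substitution can be made in two steps.

DEFINITION 2. 1. $V$ is *$\mathcal G$-consistent* if for every $\xi\in b\mathcal F$ there is $\eta\in b\mathcal G$ with $\xi\sim\eta$ on $\Omega$.

2. $\mathcal G$ *decides* $V$ on $R\in\mathcal G$ if for every $B\in\mathcal F$ there is $B'\in\mathcal G$ with $I_B\sim I_{B'}$ on $R$. By considering level sets, this relation is equivalent to

$$(2)\qquad V((B\cap A)\cup M)=V((B'\cap A)\cup M)$$

for all $A\in\mathcal G$ with $A\subseteq R$ and all $M\in\mathcal F$ disjoint from $A$.

Now let $P$ be a complete probability measure on $\mathcal F$, and let $(\mathcal F_t)$ be a filtration whose members contain the null sets. The next definition follows Coquet, Hu, Mémin and Peng (2002).

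DEFINITION 3. A functional $\mathcal E:L^\infty(P)\to\mathbf R$ is a *filtration-consistent expectation* if:

1. it preserves constants;
2. it is strictly increasing, that is, $\mathcal E[\xi]>\mathcal E[\xi']$ whenever $\xi\ge\xi'$ and $P(\xi>\xi')>0$;
3. for all $t$ and $\xi$ there is $\mathcal E[\xi|\mathcal F_t]\in L^\infty(\mathcal F_t)$ such that $\mathcal E[\xi I_A]=\mathcal E[\mathcal E[\xi|\mathcal F_t]I_A]$ for all $A\in\mathcal F_t$.

It is *continuous* if $\mathcal E[\xi_n]\to\mathcal E[\xi]$ whenever a uniformly bounded sequence $\xi_n$ tends to $\xi$ in probability.

LEMMA 2. *If $\xi\ge\xi'$ on $R\in\mathcal F_t$, then $\mathcal E[\xi|\mathcal F_t]\ge\mathcal E[\xi'|\mathcal F_t]$ on $R$. In particular, conditional expectations are unique, and*

$$\mathcal E[\xi I_A+\zeta I_{A^c}]=\mathcal E[\mathcal E[\xi|\mathcal F_t]I_A+\zeta I_{A^c}],\qquad A\in\mathcal F_t.$$

PROOF. Let $A=R\cap\{\mathcal E[\xi|\mathcal F_t]<\mathcal E[\xi'|\mathcal F_t]\}$. If $P(A)>0$, then $\mathcal E[\xi I_A]<\mathcal E[\xi'I_A]$, which is impossible. This proves the first claim. It implies that the two arguments of $\mathcal E$ in the display have the same conditional expectation. □

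Thus, for a strictly increasing Choquet expectation, Definitions 2 and 3 give the same notion of consistency.

*BSDEs and $g$-expectation.* Whenever $g$ appears, $W$ is a $d$-dimensional Brownian motion, $(\mathcal F_t)_{0\le t\le T}$ is its augmented filtration and $\mathcal F=\mathcal F_T$. The generator $g(\omega,t,y,z)$ satisfies:

(H.1) $g(\cdot,y,z)$ is progressively measurable for every $(y,z)$;

(H.2) $|g(t,y,z)-g(t,y',z')|\le K(|y-y'|+|z-z'|)$;

(H.3) $g(t,y,0)=0$.

By Pardoux and Peng (1990), for $\xi\in L^2$ the equation

$$Y_t=\xi+\int_t^Tg(s,Y_s,Z_s)\,ds-\int_t^TZ_s\cdot dW_s$$

has a unique square integrable solution. The $g$-expectation $\mathcal E_g[\xi]:=Y_0$ is filtration-consistent, with $\mathcal E_g[\xi|\mathcal F_t]=Y_t$. Also $|\mathcal E_g[\xi]-\mathcal E_g[\xi']|\le K_0\|\xi-\xi'\|_2$ for some $K_0=K_0(K,T)$. See Peng (1997) and El Karoui, Peng and Quenez (1997).

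LEMMA 3. *If $0\le\xi\le1$, then*

$$|\mathcal E_g[\xi|\mathcal F_t]-E[\xi|\mathcal F_t]|\le r(t):=(e^{K^2(T-t)}-1)^{1/2}.$$

PROOF. By (H.2) and (H.3), $g(s,Y_s,Z_s)=b_s\cdot Z_s$ with $|b|\le K$. Girsanov's theorem gives $Y_t=E[L\xi|\mathcal F_t]$, where $L$ is the stochastic exponential of $\int b\cdot dW$ over $[t,T]$. Finally, $E[(L-1)^2|\mathcal F_t]\le r(t)^2$. □

The last lemma is due to Kalton and Roberts (1983). Its constant has since been lowered; see Ho and Kania (2026).

LEMMA 4. *Let $v$ be a real function on an algebra of sets, with $|v(A\cup D)-v(A)-v(D)|\le\Delta$ for all disjoint $A,D$. Then there is a finitely additive signed measure $\mu$ with $|v(A)-\mu(A)|\le45\Delta$ for all $A$.*

## 3. Main results.

For a σ-field $\mathcal H\subseteq\mathcal F$, put

$$\delta_{\rm Ch}(\mathcal E,\mathcal H):=\inf_V\ \sup_{\xi}|\mathcal E[\xi]-C_V(\xi)|,\qquad \delta_{\rm lin}(\mathcal E,\mathcal H):=\inf_Q\ \sup_{\xi}|\mathcal E[\xi]-E_Q\xi|.$$

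Here $\xi$ runs over the $\mathcal H$-measurable functions with values in $[0,1]$, $V$ over all capacities on $\mathcal H$, and $Q$ over the probability measures $Q\ll P$ on $\mathcal H$.

Call $\mathcal H$ *diffuse* if, for each $t<T$, the quantity $E[\max_iP(G_i|\mathcal F_t)]$ can be made arbitrarily small by the choice of a finite partition $(G_i)$ of $\Omega$ in $\mathcal H$. Partitioning the range of $W_T^1$ into short intervals and two tails shows that every $\mathcal H\supseteq\sigma(W_T^1)$ is diffuse. This includes $\sigma(W_T)$ and $\mathcal F$.

THEOREM 1. *Let $g$ satisfy* (H.1)–(H.3).

(i) *For $\mathcal E=\mathcal E_g$ and every diffuse $\mathcal H$,*

$$(3)\qquad \delta_{\rm Ch}(\mathcal E,\mathcal H)\le\delta_{\rm lin}(\mathcal E,\mathcal H)\le1500\,\delta_{\rm Ch}(\mathcal E,\mathcal H).$$

(ii) *$\mathcal E_g$ is a Choquet expectation on $L^\infty$, or on $L^2$, if and only if there is a bounded progressive process $\nu$ such that, $dt\times dP$-a.e., $g(t,y,z)=\nu_t\cdot z$ for all $(y,z)$.*

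(iii) *Let $(\mathcal F_t)_{0\le t<T}$ be any filtration which generates $\mathcal F$, and suppose that for each $t$ there is a uniform random variable independent of $\mathcal F_t$. Then* (3) *holds with $\mathcal H=\mathcal F$ for every continuous filtration-consistent expectation $\mathcal E$.*

Part (iii) needs no generator, no domination and no translation invariance. The next theorem needs no probability measure either.

THEOREM 2. *Let $V$ be a capacity on $(\Omega,\mathcal F)$ and let $\mathcal G\subseteq\mathcal F$ be a σ-field. Then $V$ is $\mathcal G$-consistent if and only if there is $H\in\mathcal G$ such that:*

(a) *every $\mathcal G$-measurable subset of $H$ splits $V$;*

(b) *$\mathcal G$ decides $V$ on $H^c$.*

In words, $V$ is additive across $\mathcal G$ except where its conditional capacities take only the values 0 and 1.

Now take any filtration on $(\Omega,\mathcal F,P)$, in discrete or continuous time. Let $\Omega_t\in\mathcal F_t$ be the essential union over $B\in\mathcal F$ of the events $\{0<P(B|\mathcal F_t)<1\}$. This is the set on which something is still unknown at time $t$. Let $\mathcal F^-$ be generated by the null sets and all events $A\cap\Omega_t$ with $A\in\mathcal F_t$, as $t$ varies.

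Call $V$ *strict* if, for $A\subseteq B$, the equality $V(A)=V(B)$ holds exactly when $P(B\setminus A)=0$. Equivalently, $C_V$ is well defined and strictly increasing on $L^\infty(P)$.

THEOREM 3. (i) *For a strict capacity $V$, the functional $C_V$ is filtration-consistent if and only if $\mathcal F^-\subseteq\Sigma_V$.*

(ii) *All filtration-consistent Choquet expectations are linear if and only if $\mathcal F^-=\mathcal F$.*

The proofs rest on one observation. For disjoint events $M$ and $D$, the function $c\mapsto C(I_M+cI_D)$ is affine on $[0,1]$. If $I_M$ is replaced by a variable with intermediate values, the slope changes by the amount by which $V$ fails to be additive. Conditioning makes exactly this replacement. We begin with the approximate form of the argument.

LEMMA 5. *Let $\mathcal E$ be a nondecreasing, continuous, constant preserving functional on $L^\infty(\mathcal H)$. Suppose that for all disjoint $A,D\in\mathcal H$ there are disjoint $M_n,D_n\in\mathcal H$ with*

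$$(4)\qquad \mathcal E[I_{M_n}+cI_{D_n}]\to\mathcal E[\tfrac12I_A+cI_D],\qquad c=0,\tfrac12,1.$$

*Then* (3) *holds.*

PROOF. The first inequality holds because probability measures are capacities. For the second, let $|\mathcal E[\xi]-C_V(\xi)|\le\varepsilon$ for all $\mathcal H$-measurable $0\le\xi\le1$. Put

$$\psi(c)=\mathcal E[\tfrac12I_A+cI_D],\qquad \chi(c)=C_V(\tfrac12I_A+cI_D).$$

Since $C_V(I_{M_n}+cI_{D_n})=(1-c)V(M_n)+cV(M_n\cup D_n)$ is affine in $c$, (4) gives

$$|\psi(0)+\psi(1)-2\psi(\tfrac12)|\le4\varepsilon.$$

Hence the same expression in $\chi$ is at most $8\varepsilon$. But

$$2\chi(0)=V(A),\qquad2\chi(\tfrac12)=V(A\cup D),\qquad2\chi(1)=V(D)+V(A\cup D).$$

Therefore

$$(5)\qquad |V(A\cup D)-V(A)-V(D)|\le16\varepsilon.$$

Lemma 4 provides a bounded finitely additive $\mu$ within $720\varepsilon$ of $V$. Integrating over level sets,

$$(6)\qquad \Big|\mathcal E[\xi]-\int\xi\,d\mu\Big|\le\kappa:=721\varepsilon,\qquad0\le\xi\le1.$$

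It remains to replace $\mu$ by a probability measure. We use the Lebesgue decomposition of bounded charges [Bhaskara Rao and Bhaskara Rao (1983), Chapter 6]. It gives $\mu=\rho\cdot P+\mu_s$ with $\rho\in L^1(\mathcal H)$, and sets $S_n\in\mathcal H$ with $P(S_n)\to0$ and $|\mu_s|(S_n^c)\to0$. Apply (6) to $\xi I_{S_n^c}$ and let $n\to\infty$. By continuity, $|\mathcal E[\xi]-E[\rho\xi]|\le\kappa$. Monotonicity then gives

$$\mathcal E[\xi]-\kappa\le E[\rho\xi]\le E[\rho^+\xi]=E[\rho\xi I_{\{\rho>0\}}]\le\mathcal E[\xi]+\kappa.$$

Taking $\xi=1$ shows that $m=E\rho^+$ satisfies $|m-1|\le\kappa$. If $m>0$, the measure $Q=m^{-1}\rho^+\cdot P$ has error at most $2\kappa=1442\varepsilon$. If $m=0$, then $\kappa\ge1$ and any $Q$ will do. □

The next lemma adapts an argument of Delbaen (2021).

LEMMA 6. *Under the assumptions of Theorem* 1(iii), *for each $t$ there is an event $B$ with $\mathcal E[I_B|\mathcal F_t]=\frac12$.*

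PROOF. Let $U$ be uniform on $[0,1]$ and independent of $\mathcal F_t$. For $\mathcal F_t$-measurable $h$ with values in $[0,1]$, set $\phi(h)=\mathcal E[I_{\{U\le h\}}|\mathcal F_t]$. By Lemma 2, $\phi$ is nondecreasing and commutes with pasting along events of $\mathcal F_t$.

If $h_n\to h$ monotonically, then $I_{\{U\le h_n\}}\to I_{\{U\le h\}}$ a.s. By continuity of $\mathcal E$, the monotone limit of $\phi(h_n)$ has the defining property of $\phi(h)$. So $\phi(h_n)\to\phi(h)$.

The family $\{h:\phi(h)\ge\frac12\}$ contains 1 and is closed under minima. Hence its essential infimum $h_*$ belongs to it, and $h_*>0$ a.s. because $\phi(0)=0$. Minimality and pasting give $\phi((1-1/n)h_*)<\frac12$ a.s. Letting $n\to\infty$ yields $\phi(h_*)=\frac12$. □

PROOF OF THEOREM 1. (i) We verify (4). Given a finite partition $(G_i)$ in $\mathcal H$, choose independent fair signs $s_i$ on an auxiliary space, and let $M=A\cap\bigcup_{s_i=1}G_i$. Then $I_M-\frac12I_A=\frac12\sum_is_iI_{A\cap G_i}$. The average over the signs of $\|E[I_M-\frac12I_A|\mathcal F_t]\|_2^2$ is therefore

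$$\tfrac14E\sum_iP(A\cap G_i|\mathcal F_t)^2\le\tfrac14E\max_iP(G_i|\mathcal F_t).$$

Take $t_n\uparrow T$ with $t_n<T$. Since $\mathcal H$ is diffuse, there are $M_n\in\mathcal H$ with $M_n\subseteq A$ and $\|E[I_{M_n}-\frac12I_A|\mathcal F_{t_n}]\|_2\le1/n$. Conditioning on $\mathcal F_{t_n}$ and using Lemma 3,

$$|\mathcal E_g[I_{M_n}+cI_D]-\mathcal E_g[\tfrac12I_A+cI_D]|\le K_0(1/n+2r(t_n))\to0.$$

Now apply Lemma 5.

(iii) Choose $t_n$ and disjoint $A_n,D_n\in\mathcal F_{t_n}$ which converge to $A,D$ in probability. Let $B_n$ be given by Lemma 6 at time $t_n$, and put $M_n=A_n\cap B_n$. By Lemma 2,

$$\mathcal E[I_{M_n}+cI_{D_n}]=\mathcal E[\tfrac12I_{A_n}+cI_{D_n}].$$

Continuity gives (4), and Lemma 5 applies.

(ii) *Sufficiency.* By Girsanov's theorem, $\mathcal E_g=E_Q$ for a probability measure $Q$.

*Necessity.* Let $\mathcal E_g=C_V$ on $L^\infty$. By (i), $V$ is a uniform limit of probability measures, so it is a probability measure $Q$. Strict monotonicity makes $Q$ equivalent to $P$. Its density process is the stochastic exponential of $\int\nu\cdot dW$ for some progressive $\nu$. By Lemma 2, $\mathcal E_g[\cdot|\mathcal F_t]=E_Q[\cdot|\mathcal F_t]$ on $L^\infty$.

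For rational $s,y,z$, solve the forward equation

$$X_t=y-\int_s^tg(v,X_v,z)\,dv+z\cdot(W_t-W_s),\qquad s\le t\le T.$$

Let $\tau$ be the first time at which $|X-y|=n$, or $T$ if there is none. By (H.3), $(X_{t\wedge\tau},zI_{\{t\le\tau\}})$ solves the BSDE on $[s,T]$ with bounded terminal value $X_\tau$. Thus $X$ is a $Q$-local martingale, and its $Q$-drift vanishes:

$$g(t,X_t,z)=\nu_t\cdot z\qquad dt\times dP\text{-a.e. on }[s,T]\times\Omega.$$

One null set serves for all rational $s,y,z$. Since $|X_t-y|\le K|z|(t-s)+|z||W_t-W_s|$, letting $s\uparrow t$ gives $g(t,y,z)=\nu_t\cdot z$. By (H.2), this extends to all $(y,z)$, and $|\nu|\le K$. □

REMARK 1. The best constant in (3) lies between $e$ and 1500; we have not determined it. For the lower bound, take $g=k|z|$ and $\mathcal H=\mathcal F$. Then $\mathcal E_g$ is the supremum of the expectations with drift bounded by $k$ [Chen and Epstein (2002)]. Put $V(A)=\mathcal E_g[I_A]$. If $0\le\xi\le1$ and $m=\mathcal E_g[\xi]$, then $V(\xi>s)\le\min(1,m/s)$. With subadditivity this gives

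$$m\le C_V(\xi)\le m+m\log(1/m),$$

so $\delta_{\rm Ch}\le1/e$. On the other hand, the signs of $n$ successive increments of $W^1$ define $2^n$ disjoint events, and the capacity of each tends to 1 as $k\to\infty$. Every probability measure gives one of them mass at most $2^{-n}$. Hence $\delta_{\rm lin}\to1$.

We turn to the exact form of the argument.

LEMMA 7. *Let $V$ be $\mathcal G$-consistent. For each $B\in\mathcal F$ there is a $\mathcal G$-measurable $p_B$ with values in $[0,1]$ such that $I_B\sim p_B$ on $\Omega$. For any such $p_B$, every $\mathcal G$-measurable subset of $\{0<p_B<1\}$ splits $V$.*

PROOF. Let $I_B\sim\eta$ with $\eta\in b\mathcal G$. On $\{\eta>1\}$ we have $I_B\le1\le\eta$, so $I_B\sim1$ there by monotonicity. Likewise $I_B\sim0$ on $\{\eta<0\}$. Thus $p_B=(\eta\vee0)\wedge1$ will do.

Fix $\delta>0$ and disjoint $A,D\in\mathcal G$ with $A\subseteq\{\delta\le p_B\le1-\delta\}$. Put $A_s=A\cap\{p_B>s\}$. For $c\in[0,1]$, (1) gives $C(I_{A\cap B}+cI_D)=C(p_BI_A+cI_D)$, that is,

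$$(1-c)V(A\cap B)+cV((A\cap B)\cup D)=\int_0^cV(A_s\cup D)\,ds+\int_c^1V(A_s)\,ds.$$

The left side is affine in $c$. The right side has slope $V(A\cup D)-V(A)$ for $c<\delta$, and slope $V(D)$ for $c>1-\delta$. Hence $V(A\cup D)=V(A)+V(D)$.

Applying this to subsets of $A$, we get $V(M)=V(M\cap A)+V(M\setminus A)$ for all $M\in\mathcal G$. Consequently $C(\eta)=C(\eta I_A)+C(\eta I_{A^c})$ for nonnegative $\eta\in b\mathcal G$. For arbitrary $M\in\mathcal F$, take $\eta=p_M$ and use (1):

$$V(M)=C(p_MI_A)+C(p_MI_{A^c})=V(M\cap A)+V(M\setminus A).$$

So $A\in\Sigma_V$. Let $\delta\downarrow0$ and use Lemma 1(i). □

PROOF OF THEOREM 2. *Necessity.* Consider all countable unions of sets $\{0<p_B<1\}$. This family is closed under countable unions, so it contains a set $H$ which maximizes $V$. Lemmas 1 and 7 give (a).

For any $B$, the set $\{0<p_B<1\}\setminus H$ belongs to $\Sigma_V$. By maximality it has capacity zero, so it is negligible. Therefore $I_B\sim I_{\{p_B=1\}}$ on $H^c$, which is (b).

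*Sufficiency.* After an increasing affine change we may assume $0\le\xi\le1$. We construct $\eta$ on $H$ and on $H^c$ separately.

By (a) and Lemma 1, $\lambda(A)=V(A\cap H)$ is a measure on $\mathcal G$. The function $\lambda_\xi(A)=C(\xi I_{A\cap H})$ is additive on $\mathcal G$ and satisfies $0\le\lambda_\xi\le\lambda$. It is thus a measure, with a density $0\le\eta\le1$ with respect to $\lambda$. For $A\in\mathcal G$ with $A\subseteq H$,

$$C(\eta I_A)=\int_0^1\lambda(A\cap\{\eta>s\})\,ds=\int_A\eta\,d\lambda=C(\xi I_A).$$

Given $\zeta$, choose $m\ge0$ with $\zeta+m\ge0$. By Lemma 1(iii),

$$C(\xi I_A+\zeta I_{A^c})+m=C(\xi I_A)+mV(A)+C((\zeta+m)I_{A^c}).$$

The same formula holds for $\eta$. Hence $\xi\sim\eta$ on $H$.

On $H^c$, let $B_q=\{\xi>q\}$ for rational $q\in(0,1)$, and choose $B_q'\subseteq H^c$ as in (b). For $q<q'$, put $N=B'_{q'}\setminus B'_q$. If $M$ is disjoint from $N$, then (2) gives

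$$V(N\cup M)=V((B_{q'}\cap N)\cup M)\le V((B_q\cap N)\cup M)=V(M).$$

So $N$ is negligible. After removing the union of these sets, we may assume that $B'_q$ decreases in $q$.

Define $\eta(\omega)=\sup\{q:\omega\in B'_q\}$, with $\sup\varnothing=0$. For $s\in[0,1)$, as $q\downarrow s$ we have $B_q\uparrow\{\xi>s\}$ and, within $H^c$, $B'_q\uparrow\{\eta>s\}$. By continuity from below, (2) holds for the pair $\{\xi>s\}$, $\{\eta>s\}$. For other $s$ this is trivial. Take $M=\{\zeta>s\}\setminus A$ in (2) and integrate in $s$. This gives $\xi\sim\eta$ on $H^c$. □

PROOF OF THEOREM 3. (i) Let $C_V$ be filtration-consistent. By Lemma 2, $V$ is $\mathcal F_t$-consistent for each $t$. Fix $B$ and take $p_B$ from Lemma 7.

For $A=\{p_B=0\}$ we have $V(A\cap B)=0$, so $P(A\cap B)=0$. For $A=\{p_B=1\}$ we have $V(A\cap B)=V(A)$, so $P(A\setminus B)=0$. Thus

$$\{0<P(B|\mathcal F_t)<1\}\subseteq\{0<p_B<1\}\qquad\text{a.s.}$$

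Up to a null set, $\Omega_t$ is a countable union of sets of the form on the left. Null sets are negligible, so Lemmas 1 and 7 give $\mathcal F^-\subseteq\Sigma_V$.

Conversely, let $\mathcal F^-\subseteq\Sigma_V$. Outside $\Omega_t$, each $B$ agrees a.s. with $\{P(B|\mathcal F_t)=1\}$. So Theorem 2 applies with $\mathcal G=\mathcal F_t$ and $H=\Omega_t$.

(ii) If $\mathcal F^-=\mathcal F$, then $V$ is a probability measure by (i) and Lemma 1. Otherwise, let

$$V(A)=E\sqrt{P(A|\mathcal F^-)}.$$

This is a strict capacity split by every event of $\mathcal F^-$, so $C_V$ is filtration-consistent. For $B\notin\mathcal F^-$ we have $V(B)+V(B^c)>1$, so $C_V$ is not linear. □

EXAMPLE 1. 1. For the augmented filtration of any nondeterministic Lévy process on $[0,T]$, we have $\Omega_t=\Omega$ for $t<T$, and $\mathcal F^-=\mathcal F$. Linearity is therefore forced. This includes the Poisson filtration, which is not conditionally atomless.

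2. For $N$ independent coin tosses, $\mathcal F^-=\mathcal F_{N-1}$. Only the last toss can be treated nonlinearly.

3. Suppose that we observe a single exponential time $\tau$ on $[0,T]$, and an independent fair sign revealed at $\tau$. Then $\Omega_t=\{\tau>t\}$ for $t<T$, and $\mathcal F^-$ is the completion of $\sigma(\tau\wedge T)$. Nonlinear examples exist, although the σ-fields $\mathcal F_t$, $t<T$, generate $\mathcal F$.

4. On the Brownian filtration, let $V(A)=P(P(A|\mathcal F_{T/2})>0)$. Theorem 2 applies with $H=\Omega$ for $t\le T/2$. For $t>T/2$ it applies with $H=\varnothing$ and $B'=\{P(B|\mathcal F_t)>0\}$. So this nonadditive capacity is consistent at all times, and strictness cannot be dropped from Theorem 3.

Continuity from above excludes the last example. The following corollary is Delbaen's two-period theorem without coherence or relevance, together with a converse.

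COROLLARY 1. *Suppose that $V$ is continuous from above, that $P$-null sets are negligible, and that some uniform variable $U$ is independent of $\mathcal G$. Then $V$ is $\mathcal G$-consistent if and only if $\mathcal G\subseteq\Sigma_V$.*

PROOF. By Theorem 2, it suffices to show that $R$ is negligible whenever $\mathcal G$ decides $V$ on $R$. Starting from $a_0=0$, we construct $\mathcal G$-measurable $a_n$ such that

$$I_{\{U\le a_n\}}\sim0,\qquad I_{\{U\le a_n+2^{-n}\}}\sim1\qquad\text{on }R.$$

Given $a_n$, let $B'\in\mathcal G$ correspond to $B=\{U\le a_n+2^{-n-1}\}$. Put $a_{n+1}=a_n$ on $B'$ and $a_{n+1}=a_n+2^{-n-1}$ elsewhere. The two displayed sequences of events are monotone, and their limits differ at most by the null set $\{U=\lim a_n\}$. Passing to the limit in (2) gives $V(R\cup M)=V(M)$ for all $M$ disjoint from $R$. □

## 4. Feynman–Kac formula and Choquet expectation.

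Let $g=g(y,z)$ be deterministic and satisfy (H.2) and (H.3). The nonlinear Feynman–Kac formula represents the solution of

$$(7)\qquad \frac{\partial u}{\partial t}=\frac12\Delta u+g(u,\nabla u),\qquad u(0,\cdot)=f,$$

as $u_f(t,x)=S_tf(x):=\mathcal E_g[f(x+W_t)]$. We use this formula as the definition for bounded Borel $f$. By the Markov property of BSDEs, $S_{t+h}=S_tS_h$; see El Karoui, Peng and Quenez (1997).

Chen, Chen and Davison (2005) considered a Choquet formula valid at all points of the line. One point is enough, in any dimension.

THEOREM 4. *Fix $T>0$ and $x_0\in\mathbf R^d$. There is a capacity $V$ such that*

$$u_f(T,x_0)=C_V(f(x_0+W_T))\qquad\text{for all bounded Borel }f$$

*if and only if $g(y,z)=\nu\cdot z$ for a constant vector $\nu$.*

PROOF. Sufficiency follows from Girsanov's theorem. For necessity, apply Theorem 1(i) with $\mathcal H=\sigma(W_T)$. It shows that $V$ is a probability measure on $\mathcal H$, absolutely continuous with respect to $P$. Translating $f$, we obtain

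$$S_Tf(x)=\int f(x+w)\,q(dw)\qquad\forall x,$$

where $q$ is a probability measure with a Lebesgue density.

Let $f\in C_b^\infty$ and $F=\frac12\Delta f+g(f,\nabla f)$. By Itô's formula, $(f,\nabla f)(x+W_s)$ solves the BSDE with generator $g-F(x+W_s)$. Linearizing its difference from the BSDE with generator $g$ gives

$$S_hf(x)-f(x)=E\int_0^h\Gamma_sF(x+W_s)\,ds,$$

where $d\Gamma_s=\Gamma_s(\alpha_s\,ds+\beta_s\cdot dW_s)$, $\Gamma_0=1$ and $|\alpha|,|\beta|\le K$. Since $F$ is bounded and Lipschitz, $(S_hf-f)/h\to F$ uniformly.

We may therefore differentiate $S_hS_Tf=S_TS_hf$ at $h=0$. The Laplacians cancel, and at $x=0$ we are left with

$$(8)\qquad g\Big(\int f\,dq,\int\nabla f\,dq\Big)=\int g(f,\nabla f)\,dq.$$

Take nonzero $a,b\in\mathbf R^d$, smooth 1-periodic functions $\varphi,\psi$, and

$$f(x)=y+n^{-1}\varphi(n\,a\cdot x)+m^{-1}\psi(m\,b\cdot x).$$

Let $m\to\infty$ and then $n\to\infty$ in (8). Because $q$ has a density, the periodic terms average out. By (H.3),

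$$0=\int_0^1\!\!\int_0^1g\big(y,\varphi'(v)a+\psi'(w)b\big)\,dv\,dw.$$

By approximation in $L^1$, it follows that

$$(9)\qquad E\,g(y,Xa+X'b)=0$$

for all independent, bounded, centered real variables $X,X'$.

Taking $X'=0$ and $X$ two-valued shows that $g(y,\lambda a)=\lambda g(y,a)$ for all real $\lambda$. Next let $X=1/p$ with probability $p$, and $X=-1/(1-p)$ otherwise. By homogeneity, for every $z$,

$$E\,g(y,Xa+z)=g(y,a+pz)+g(y,-a+(1-p)z).$$

As $p\downarrow0$, this tends to $g(y,a)+g(y,z-a)$. With $X'$ a fair sign, (9) now gives

$$g(y,a+b)+g(y,a-b)=2g(y,a).$$

Hence $g(y,z)=\nu(y)\cdot z$. Finally, (H.2) gives $|\nu(y)-\nu(y')|\,|z|\le K|y-y'|$ for all $z$, so $\nu$ is constant. □

REMARK 2. For random or time-dependent $g$, Theorem 1(i) still shows that a Choquet formula on the functions of $W_T$ must be linear. We do not claim that a single date determines the generator in that generality.

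EXAMPLE 2. Inequality (5) gives explicit error bounds. Let $g(z)=k|z|$ with $k>0$, and suppose that a capacity $V$ reproduces $u_f(T,0)$ within $\varepsilon$ for all Borel $0\le f\le1$. Let $A=\{W_T^1>0\}$ and $D=A^c$. Using the constant drifts $\pm k$ in the first coordinate, both $\mathcal E_g[I_A]$ and $\mathcal E_g[I_D]$ are at least $\Phi(k\sqrt T)$, where $\Phi$ is the standard normal distribution function. By (5),

$$\varepsilon\ge\frac{2\Phi(k\sqrt T)-1}{18}.$$

Thus a Monte Carlo-like scheme for (7) which converges to a Choquet expectation has a worst-case bias of at least this size, whichever capacity is used.
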